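\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm i}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\begin{document}
\title{Self-similar sets without self-similar Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a connected self-similar set with the open set condition need not carry a self-similar Dirichlet form, even if both the weights and the generating iterated function system (IFS) are chosen freely. The examples are planar, have dimension arbitrarily close to $1$, and carry no self-similar $p$-energy for any $1<p<\infty$. On these sets even the domain of a local resistance form cannot be self-similar, if its resistance is quasisymmetric to the Euclidean metric. We also prove that the existence of a self-similar Laplacian is undecidable for rational IFS in $\mathbb R^3$ with a convex open set.
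\end{abstract}
\maketitle

\section{\bf Introduction}

\noindent
Let $\Phi=\{S_i\}_{i\in\Sigma}$ be an IFS of contractive similitudes on $\mathbb R^d$ whose attractor $K$ is connected. A {\it self-similar Laplacian} on $K$ is the generator of a local, regular, irreducible Dirichlet form $\E$ whose continuous domain $\F$ satisfies
\begin{equation}\label{ss}
\F=\{u\in C(K):\ u\circ S_i\in\F \ \ \forall\, i\in\Sigma\},\qquad
\E(u)=\sum_{i\in\Sigma}\rho_i\,\E(u\circ S_i)
\end{equation}
for some weights $\rho_i>0$. Its existence is a long-standing problem of analysis on fractals (\cite{Ki1}, \cite{HMT}). It is known for nested fractals (\cite{Li}, \cite{Sa}), and for Sierpinski carpets and some symmetric relatives (\cite{BB}, \cite{KZ}, \cite{CQ1}).

One way to approach general sets is through hyperbolic graphs. Extending a construction of Kaimanovich \cite{Ka}, Lau and Wang \cite{LW} realized every self-similar set as the boundary of an augmented tree, which has bounded degree exactly when the open set condition (OSC) holds. Under the OSC, random walks on this graph induce non-local forms of Besov type on $K$ \cite{KLW}, and one hopes to find a Laplacian at their critical exponent.

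Some obstructions have been found, but each concerns a restricted choice of weights or of IFS. Gu and Lau \cite{GL} gave asymmetric post-critically finite (p.c.f.) sets on which the critical exponent behaves badly, and they recovered self-similar forms there by adjusting the weights. Cao and Qiu \cite{CQ2} constructed a carpet that has no self-similar form whose weights are a fixed power of the contraction ratios. Peirone \cite{P2} found a p.c.f. structure for which no weights work. He had also proved, for a general class of finitely ramified sets, that suitable weights exist after the IFS is replaced by an iterate \cite{P1}. This leaves the following question.

\medskip
{\it Does every connected self-similar set with the OSC carry a self-similar Laplacian, for some generating IFS and some weights?}
\medskip

In this paper we answer the question in the negative. The proof uses so few properties of Dirichlet forms that it applies to the following class.

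\begin{defn}\label{energy}
Let $1<p<\infty$. A {\rm $p$-energy} on $K$ is a pair $(\E,\F)$ such that

{\rm (i)} $\F$ is a linear subspace of $C(K)$ that contains the constants and separates points;

{\rm (ii)} $\E^{1/p}$ is a seminorm on $\F$ that vanishes on the constants;

{\rm (iii)} $\inf\{\E(u):\ u|_U=0,\ u|_V=1\}>0$ for all nonempty open $U,V\subset K$.

\noindent It is {\rm self-similar} with respect to $\Phi$ if \eqref{ss} holds.
\end{defn}

Suppose that a regular Dirichlet form on $L^2(K,\mu)$, with $\mu$ finite and of full support, vanishes exactly on the constants. Then its continuous domain gives a $2$-energy. Indeed, if (iii) failed, truncation and weak compactness would produce a nonconstant function of zero energy.

Fix an integer $N\ge5$, and consider the following $N+4$ maps of $\mathbb C$:
\begin{equation}\label{ifs}
\begin{gathered}
S_j(z)=\frac{j+z}{N}\quad(0\le j<N),\qquad
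S_a(z)=\frac{2+\ii z}{N},\qquad S_b(z)=\frac{2+\ii+z}{N},\\
S_c(z)=\frac{3-\ii z}{N},\qquad S_{c'}(z)=S_c(\bar z).
\end{gathered}
\end{equation}
Call an IFS {\it irredundant} if none of its pieces $S_i(K)$ is contained in another. Our first main theorem is

\begin{theorem}\label{th1}
The IFS \eqref{ifs} satisfies the OSC, and its attractor $K$ is connected, of dimension $\log(N+4)/\log N$. Let $1<p<\infty$, and let $\Psi$ be any irredundant IFS of similitudes with attractor $K$. Then no $p$-energy on $K$ is self-similar with respect to $\Psi$, whatever the weights.
\end{theorem}

The proof allows \eqref{ss} to hold only up to bounded distortion (Definition \ref{quasi}). If the resistance is adapted to the Euclidean geometry, as one requires for heat kernel estimates \cite{Ki2}, then the identity for $\E$ can be dropped altogether.

\begin{theorem}\label{th2}
Let $K$ be as in Theorem \ref{th1}, and let $(\E,\F)$ be a strongly local regular Dirichlet form on $K$ with $\F\subset C(K)$. Suppose that the resistance $R(x,y)=\sup\{|u(x)-u(y)|^2:\ \E(u)\le1\}$ is finite, and that for some constant $C$,
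\begin{equation}\label{qs}
R(x,y)\le C\,R(x,z)\quad\text{whenever}\quad |x-y|\le|x-z|.
\end{equation}
Then there is $u\in\F$ such that $u\circ S_c\notin\F$ or $u\circ S_{c'}\notin\F$.
\end{theorem}

One may next look for a criterion that recognizes the sets with a self-similar Laplacian. Our last theorem shows that there is no effective one. By a {\it refinement} of $\Phi$ we mean an IFS $\{S_w\}_{w\in W}$, where $W$ is a cut set of words (see Section 2).

\begin{theorem}\label{th3}
There is an algorithm that assigns to each Turing machine $\mathsf M$ an IFS $\Phi$ of similitudes on $\mathbb R^3$ with rational coefficients, a connected attractor $K$, and the OSC for a convex open set, such that for every $1<p<\infty$:

{\rm (i)} if $\mathsf M$ halts, no $p$-energy on $K$ is self-similar with respect to any refinement of $\Phi$;

{\rm (ii)} if $\mathsf M$ does not halt, there is a $p$-energy self-similar with respect to $\Phi$; for $p=2$ it is the continuous part of a strongly local, regular, irreducible Dirichlet form.

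\noindent Hence the existence of a self-similar Laplacian is undecidable, with or without refinement.
\end{theorem}

The obstruction is simple to describe. In \eqref{ifs}, the interior points of $[0,1]$ are cut points of $K$. So the resistances of the cells along $[0,1]$ add in series, and any admissible weights must make this segment exactly critical. The cells $S_c(K)$ and $S_{c'}(K)$ are mirror images with a common copy of the segment. Their side branches touch and bypass a part of the copy at every scale. This lowers its resistance at each step, and in the limit it becomes a short circuit. The collapse of a subnetwork that renormalizes faster than the whole set is familiar from \cite{Sa} and \cite{CQ2}. What is new here is that the subnetwork is made of copies of the bottleneck itself, so that no choice of weights can separate the two.

The paper is arranged as follows. In Section 2 we introduce trunks and shunts, and describe the geometry of \eqref{ifs}. Theorems \ref{th1} and \ref{th2} are proved in Section 3, and Theorem \ref{th3} in Section 4. Section 5 contains some remarks on the scope of the results.

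\bigskip
\section{\bf Trunks and shunts}

\noindent
Let $\Sigma^*$ be the set of finite words, including the empty word $\vartheta$. For $w=i_1\cdots i_n$, put $|w|=n$, $S_w=S_{i_1}\circ\cdots\circ S_{i_n}$ and $K_w=S_w(K)$. An {\it antichain} is a set of words none of which is a prefix of another. A {\it cut set} is a finite antichain that contains a prefix of every infinite word. For a cut set $W\ne\{\vartheta\}$, let $W^*$ be the set of concatenations of its words. Every finite antichain in $W^*$ is contained in a cut set $\Lambda\subset W^*$.

\begin{defn}\label{quasi}
A $p$-energy is {\rm quasi-self-similar} if there are a cut set $W\neq\{\vartheta\}$ and a function $\rho:W^*\to(0,\infty)$ such that $\F=\{u\in C(K):u\circ S_w\in\F\ \ \forall\,w\in W\}$ and
\begin{equation}\label{qss}
\rho(vw)\asymp\rho(v)\rho(w),\qquad \E(u)\asymp\sum_{w\in\Lambda}\rho(w)\,\E(u\circ S_w).
\end{equation}
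Here $\asymp$ means comparability with constants independent of $v,w\in W^*$, of $u\in\F$, and of the cut set $\Lambda\subset W^*$.
\end{defn}

An energy that is self-similar with respect to a refinement of $\Phi$ is quasi-self-similar. In what follows we identify $\mathbb R$ with the first coordinate axis, and write $I=[0,1]$ and $I_w=S_w(I)$.

\begin{defn}\label{trunk}
We say that $\Phi$ has a {\rm trunk} if $\Sigma$ contains $\Sigma_0=\{0,\dots,N-1\}$, $N\ge 2$, with $S_j(x)=(j+x)/N$ for $j\in\Sigma_0$, and there is a continuous $\pi:K\to I$ such that
\begin{equation}\label{pi}
\pi\circ S_j=S_j\circ\pi\quad(j\in\Sigma_0),\qquad \pi\circ S_i\equiv k_i/N\quad(i\notin\Sigma_0),
\end{equation}
where the $k_i$ are integers with $0<k_i<N$.
\end{defn}

We call the words in $\Sigma_0^*$ {\it trunk words}, and the letters outside $\Sigma_0$ {\it branch letters}. By \eqref{pi}, $\pi$ is the identity on $I$, $\pi^{-1}(0)=\{0\}$ and $\pi^{-1}(1)=\{1\}$.

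The map $\pi$ exists under the following three conditions: the cells $K_j$, $j\in\Sigma_0$, meet one another only at the points $k/N$; a branch cell $K_i$ meets them at most in $k_i/N$; and intersecting branch cells have the same $k_i$. In this case \eqref{pi} defines a contraction on $\{\pi\in C(K,I):\pi(0)=0,\ \pi(1)=1\}$, and we take its fixed point.

\begin{lemma}\label{glue}
Suppose that $\Phi$ has a trunk. Let $\Lambda$ be a cut set, $\Lambda_0=\Lambda\cap\Sigma_0^*$, and let $\varphi\in C(K)$ with $\varphi(0)=0$, $\varphi(1)=1$. For any real numbers $(h_t)_{t\in\Lambda_0}$ there is $u\in C(K)$ with $u(0)=0$ and $u(1)=\sum h_t$, such that $u\circ S_t-h_t\varphi$ is constant for $t\in\Lambda_0$, and $u\equiv u(\pi(K_w))$ on $K_w$ for $w\in\Lambda\setminus\Lambda_0$.
\end{lemma}

\begin{pf}
The intervals $I_t$, $t\in\Lambda_0$, partition $I$. Choose the additive constants so that the values at their end points match. For $w\in\Lambda\setminus\Lambda_0$, the set $\pi(K_w)$ is one of these end points, and this defines $u$ on $K_w$. If $t\in\Lambda_0$ and $z\in K_t$ lies in another cell of $\Lambda$, then $\pi(z)$ is an end point of $I_t$, and hence $z=\pi(z)$. So the definitions agree on all intersections.
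\end{pf}

A point $\alpha\in K$ is {\it accessible} if it is joined to $\pi(\alpha)$ by a path lying in finitely many segments $I_w$, where each $w$ begins with a branch letter.

\begin{defn}\label{shunt}
An IFS with a trunk has a {\rm shunt} if there are letters $c,c'$ with $S_c=S_{c'}$ on $I$, a letter $j_0\in\Sigma_0$, and accessible points $\alpha,\beta$ such that
$$
\pi(\alpha)=\frac{j_0}N,\qquad \pi(\beta)=\frac{j_0+1}N,\qquad S_{ct}(\alpha)=S_{c't}(\beta)\quad\forall\ t\in\Sigma_0^*.
$$
\end{defn}

For the rest of this section, $\Phi$ is the IFS \eqref{ifs}. Let $D=\{z:|\im z|\le\min(\re z,1-\re z)\}$, the square with diagonal $I$. For $|w|=n$, the segment $I_w$ is an edge of the grid $N^{-n}\mathbb Z[\ii]$, and $S_w(D)$ is the square with diagonal $I_w$, which we call its {\it diamond}. The diamonds of the edges of one grid tile the plane. The words $vct$ and $vc't$, with $v\in\Sigma^*$ and $t\in\Sigma_0^*$, are called {\it twins}. If $w,w'$ are twins, then $S_{w'}(z)=S_w(\bar z)$.

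\begin{lemma}\label{geom}
{\rm (i)} $K\setminus\{0,1\}\subset D^\circ$.

{\rm (ii)} Distinct words of the same length have the same edge if and only if they are twins.

{\rm (iii)} $K$ is connected, and $\Phi$ satisfies the OSC and has a trunk and a shunt.
\end{lemma}

\begin{pf}
(i) Checking the corners shows that $S_i(D)\subset D$ for all $i$, and that $S_i(D)\subset D^\circ$ unless $i\in\{0,N-1\}$. A point of $K\cap\partial D$ therefore has an address in $\{0,N-1\}^\infty$. It is then real, so it is $0$ or $1$.

(ii) Suppose $I_w=I_{w'}$, and delete the common prefix. The next two letters have the same edge, so they are $c$ and $c'$. The remaining words $t,t'$ satisfy $I_t=\overline{I_{t'}}$. The edges $I_a,I_b,I_c$ and their mirror images are six different non-real edges. Hence $t$ and $t'$ begin with the same letter of $\Sigma_0$, and by induction $t=t'\in\Sigma_0^*$. The converse is clear.

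(iii) The set $\bigcup_iI_i\subset K$ is connected and meets every $K_i$, so $K$ is connected. Let
$$
U=\bigcup\{S_{ti}(D^\circ):\ t\in\Sigma_0^*,\ i\notin\Sigma_0\}\subset D^\circ.
$$
Then $S_i(U)\subset U$ for all $i$. We claim that $U$ is disjoint from its mirror image. Compare $S_{ti}(D^\circ)$ with the mirror image of $S_{t'i'}(D^\circ)$, where $|t|\le|t'|$. They lie in diamonds of two different edges of level $|t|+1$, which proves the claim. Thus $S_c(U)\cap S_{c'}(U)=\emptyset$. All other pairs lie in different diamonds, so the OSC holds.

By (i), cells on different edges meet only at common end points. This gives the trunk, with $k_a=k_b=2$ and $k_c=k_{c'}=3$. For the shunt, take $j_0=2$, $\alpha=S_b(1)=(3+\ii)/N$ and $\beta=S_c(1)=\bar\alpha$.
\end{pf}

\begin{lemma}\label{rigid}
Every similitude $f$ with $f(K)\subset K$ is of the form $S_w$. Every irredundant IFS of similitudes with attractor $K$ is a refinement of $\Phi$.
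\end{lemma}

\begin{pf}
Let $G_n=\bigcup_{|w|=n}I_w$. By Lemma \ref{geom}(i), $K$ meets the boundary of a diamond only at the end points of its edge. A segment $J\subset K$ passes right through some small diamond, so it is horizontal or vertical. If $J$ contains a point outside $G_n$, then $J$ cannot leave the open diamond of level $n$ containing this point. Therefore
\begin{equation}\label{seg}
\text{every segment in $K$ of length at least $N^{-n}$ lies in $G_n$.}
\end{equation}

Write the ratio of $f$ as $\lambda N^{1-n}$, with $n\ge1$ and $1\le\lambda<N$. By \eqref{seg}, $f(I)\subset G_{n-1}$ and $f(I_a),f(I_c)\subset G_n$. The last two segments are perpendicular to $f(I)$, and their feet are at distance $\lambda N^{-n}<N^{1-n}$. So one foot is interior to an edge $I_w$ with $|w|=n-1$.

The only perpendiculars in $G_n$ that start from the interior of $I_w$ are $I_{va}$ and $I_{vc}$, where $v$ is $w$ or its twin. They have length $N^{-n}$, and their feet $S_w(2/N),S_w(3/N)$ are at distance at least $2N^{-n}$ from the ends of $I_w$. Hence $\lambda=1$, and $S_w^{-1}f$ is an isometry that preserves the set $\{2/N,3/N\}$.

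Suppose that it exchanges the two points. Then $f(I_c)=I_{va}$, and $f(K_c\cup K_{c'})$ contains four perpendiculars of length $N^{-n-1}$ starting from the interior of this edge. But $G_{n+1}$ contains only two, since $va$ has no twin. This contradicts \eqref{seg}. So $S_w^{-1}f$ is the identity or the conjugation. In the second case $f(I_a)\subset G_n$ forces $w$ to have a twin $w'$, and $f=S_{w'}$.

An irredundant IFS for $K$ is thus $\{S_w\}_{w\in W}$ with $W$ a finite antichain. Let $v$ be longer than all words of $W$. The point $S_{va}(1/2)$ lies in only one cell of level $|va|$, since $va$ has no twin. So $v$ has a prefix in $W$, and $W$ is a cut set.
\end{pf}

\bigskip
\section{\bf Proof of Theorem \ref{th1} and Theorem \ref{th2}}

\noindent
Both theorems rest on the following lemma. For $f:I\to\mathbb R$ and $t\in\Sigma_0^*$, write $\nabla_tf=|f(S_t1)-f(S_t0)|$.

\begin{lemma}\label{short}
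Let $\nu:\Sigma_0^*\to(0,\infty)$, $j_0\in\Sigma_0$ and $\gamma>0$ satisfy $\sum_{j\in\Sigma_0}\nu(tj)\le\nu(t)$ and $\nu(tj_0)\ge\gamma\,\nu(t)$ for all $t$. Suppose that
$$
B:=\sup_n\sum_{|t|=n}\nu(t)^{1-p}(\nabla_tf)^p<\infty,\qquad \delta_n:=\sum_{|t|=n}\nabla_{tj_0}f\longrightarrow0 .
$$
Then $f(0)=f(1)$.
\end{lemma}

\begin{pf}
Fix $n$ and $k$. Let $Q$ be the set of trunk words of length $n+k$ with no $j_0$ in the last $k$ places. Then $\sum_{t\in Q}\nu(t)\le(1-\gamma)^k\nu(\vartheta)$. The interval $I$ is partitioned by the $I_t$, $t\in Q$, together with some of the $I_{tj_0}$, $n\le|t|<n+k$. By H\"older's inequality,
$$
|f(1)-f(0)|\le\delta_n+\cdots+\delta_{n+k-1}+B^{1/p}\big((1-\gamma)^k\nu(\vartheta)\big)^{1-1/p}.
$$
Let $n\to\infty$, and then $k\to\infty$.
\end{pf}

Now suppose that $\Phi$ has a trunk and that $(\E,\F)$ is a quasi-self-similar $p$-energy. Extend $\rho$ to $\Sigma^*$ by giving each word the value of its longest prefix in $W^*$, and put $r(w)=\rho(w)^{-1/(p-1)}$. By \eqref{qss},
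\begin{equation}\label{step}
r(wi)\asymp r(w),\qquad w\in\Sigma^*,\ i\in\Sigma .
\end{equation}

\begin{lemma}\label{series}
There is $C$ such that

{\rm (i)} $\sum_{t\in Q}r(wt)\le C\,r(w)$ for every word $w$ and every antichain $Q\subset\Sigma_0^*$;

{\rm (ii)} $\sum_{w\in Q}\rho(w)\,(\osc_{I_w}u)^p\le C\,\E(u)$ for every $u\in\F$ and every antichain $Q\subset\Sigma^*$.
\end{lemma}

\begin{pf}
We may assume that $Q$ is finite. Let $\varphi\in\F$ with $\varphi(0)=0$ and $\varphi(1)=1$; such functions exist by Definition \ref{energy}(i). For a cut set $\Lambda\subset W^*$, the function $u$ of Lemma \ref{glue} belongs to $\F$, and
\begin{equation}\label{eu}
\E(u)\le C\,\E(\varphi)\sum_{t\in\Lambda_0}\rho(t)|h_t|^p.
\end{equation}

First fix $\Lambda$ and $t\in\Lambda_0$ with $I_t\subset(0,1)$. Take $h_t=1$ and all other coefficients $0$. Then $u=0$ on the open set $\{\pi<S_t0\}$, and $u=1$ on $\{\pi>S_t1\}$. By Definition \ref{energy}(iii), $\E(\varphi)$ has a positive lower bound independent of $\varphi$. In other words,
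\begin{equation}\label{ends}
|\psi(1)-\psi(0)|^p\le C\,\E(\psi),\qquad\psi\in\F.
\end{equation}

Next fix $\varphi$, let $\Lambda\subset W^*$ be any cut set, and take $h_t=r(t)$. Put $Z=\sum_{t\in\Lambda_0}r(t)$. Since $\rho r^p=r$, \eqref{eu} and \eqref{ends} give $Z^p\le CZ$. So $Z\le C$. By \eqref{qss}, this proves (i) when $w\in W^*$ and $Q\subset W^*$.

For a general word $w$, let $L(w)$ be the set of minimal words in $W^*$ of the form $wt$, $t\in\Sigma_0^*$. These words exceed $w$ by a bounded number of letters, and their segments partition $I_w$. Hence $\sum_{v\in L(w)}r(v)\asymp r(w)$. The sets $L(wt)$, $t\in Q$, together form an antichain in $W^*$, and each of its words extends a word of $L(w)$ by a trunk word. So (i) follows from the case already proved.

For (ii), take $\Lambda=W^n$, and let $x,y$ be end points of intervals $I_t$, $t\in\Lambda_0$. By H\"older's inequality, \eqref{ends} and \eqref{qss},
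$$
|u(x)-u(y)|^p\le Z^{p-1}\sum_{t\in\Lambda_0}\rho(t)(\nabla_tu)^p\le C\sum_{t\in\Lambda_0}\rho(t)\E(u\circ S_t)\le C\,\E(u).
$$
Letting $n\to\infty$ gives $(\osc_Iu)^p\le C\E(u)$. Applying this to $u\circ S_v$, $v\in L(w)$, we get
$$
\rho(w)(\osc_{I_w}u)^p\le C\sum_{v\in L(w)}\rho(v)\E(u\circ S_v).
$$
Sum over $w\in Q$ and use \eqref{qss}.
\end{pf}

\begin{prop}\label{main}
If $\Phi$ has a trunk and a shunt, then $K$ carries no quasi-self-similar $p$-energy.
\end{prop}

\begin{pf}
Suppose that $(\E,\F)$ is one. Let $u\in\F$ and $f=u\circ S_c|_I$. For $t\in\Sigma_0^*$, define
$$
\nu(t)=\sup\Big\{\sum_{t'\in Q}r(ctt'):\ Q\subset\Sigma_0^*\ \text{is an antichain}\Big\}.
$$
Then $\sum_j\nu(tj)\le\nu(t)$, and $r(ct)\le\nu(t)\le Cr(ct)$ by Lemma \ref{series}(i). In view of \eqref{step} and Lemma \ref{series}(ii), all hypotheses of Lemma \ref{short} hold, except possibly $\delta_n\to0$.

Let $Y$ be a finite set of words, each beginning with a branch letter, whose segments contain paths from $\alpha$ to $\pi(\alpha)$ and from $\beta$ to $\pi(\beta)$. The image of the first path under $S_{ct}$ and the image of the second under $S_{c't}$ meet at $S_{ct}(\alpha)$. Together they join the two ends of $I_{ctj_0}$. Hence
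$$
\nabla_{tj_0}f\le\sum_{y\in Y}\ \sum_{e\in\{c,c'\}}\osc_{I_{ety}}u .
$$
Fix $e$ and $y$. The words $ety$, where $t$ runs through the trunk words of {\it all} lengths, form an antichain. By Lemma \ref{series}(ii), the numbers
$$
\epsilon_n=\sum_{|t|=n}\rho(ety)(\osc_{I_{ety}}u)^p
$$
are summable, so $\epsilon_n\to0$. On the other hand, $\sum_{|t|=n}r(ety)$ is bounded, by \eqref{step} and Lemma \ref{series}(i). H\"older's inequality now gives $\sum_{|t|=n}\osc_{I_{ety}}u\le C\epsilon_n^{1/p}$. Thus $\delta_n\to0$.

By Lemma \ref{short}, $u(S_c0)=u(S_c1)$ for every $u\in\F$. This is impossible, since $\F$ separates points.
\end{pf}

\noindent{\bf Proof of Theorem \ref{th1}.} The first assertion follows from Lemma \ref{geom}. By Lemma \ref{rigid}, an energy that is self-similar with respect to $\Psi$ is quasi-self-similar for $\Phi$. Proposition \ref{main} excludes this. \hfill$\Box$

\bigskip
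\noindent{\bf Proof of Theorem \ref{th2}.} Let $\Gamma_u$ be the energy measure of $u$, with total mass $\E(u)$; see \cite[Section 3.2]{FOT}. Suppose that $K=H\cup H'$, with $H,H'$ closed and $H\cap H'=\{x\}$. Let $u^H$ equal $u$ on $H$ and $u(x)$ on $H'$. We claim that
\begin{equation}\label{cut}
u^H\in\F,\qquad\Gamma_{u^H}=1_{H\setminus\{x\}}\,\Gamma_u .
\end{equation}

To see this, let $v=u-u(x)$ and $v_\epsilon=v-((-\epsilon)\vee v\wedge\epsilon)$. Since $v_\epsilon$ vanishes near $x$, the function $v_\epsilon1_H$ is the product of $v_\epsilon$ and a cutoff function in $\F$. By locality, its energy is at most $\Gamma_u(H\setminus\{x\})$. Letting $\epsilon\to0$, we obtain $u^H\in\F$ with the same bound. Finally $\Gamma_{u^H}=\Gamma_u$ on the open set $H\setminus\{x\}$, and the claim follows.

Let $\nu(t)=R(S_t0,S_t1)$ for $t\in\Sigma_0^*$. Applying \eqref{cut} at both ends of $I_t$, we get a function $u^t\in\F$ that equals $u$ on $K_t$ and is constant on either side of $K_t$. Its energy measure is the restriction of $\Gamma_u$ to $\pi^{-1}(I_t^\circ)$. For $|t|=n$ these sets are disjoint, so
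\begin{equation}\label{b1}
\sum_{|t|=n}(\nabla_tu)^2/\nu(t)\le\E(u).
\end{equation}

For each $j$, choose $u_j\in\F$ with increment $1$ on $I_{tj}$ and energy close to $1/\nu(tj)$. The functions $u_j^{tj}$ are $\E$-orthogonal. Testing $R(S_t0,S_t1)$ with $\sum_j\nu(tj)u_j^{tj}$ gives $\sum_j\nu(tj)\le\nu(t)$. By \eqref{qs}, the numbers $\nu(tj)$, $j\in\Sigma_0$, are comparable. Since $R^{1/2}$ is a metric, they are comparable to $\nu(t)$.

Let $\omega\in\{\alpha,\beta\}$. Then $|\omega-\pi(\omega)|\le|\pi(\omega)|$, so \eqref{qs} gives $R(S_t\omega,S_t\pi(\omega))\le C\nu(t)$. The feet $S_t\pi(\omega)$, $t\in\Sigma_0^*$, are distinct, and the fibre of $\pi$ over each foot is attached to the rest of $K$ at that foot only. Applying \eqref{cut} to these fibres, we obtain
\begin{equation}\label{b2}
\sum_{t\in\Sigma_0^*}|u(S_t\omega)-u(S_t\pi(\omega))|^2/\nu(t)\le C\,\E(u).
\end{equation}

Now suppose that $u\circ S_c$ and $u\circ S_{c'}$ both lie in $\F$, and let $f$ be their common restriction to $I$. Use \eqref{b2} for $u\circ S_c$ with $\omega=\alpha$, and for $u\circ S_{c'}$ with $\omega=\beta$. Since $S_{ct}(\alpha)=S_{c't}(\beta)$, we get $\sum_t(\nabla_{tj_0}f)^2/\nu(t)<\infty$. By the Cauchy--Schwarz inequality, $\delta_n\to0$. Then \eqref{b1} and Lemma \ref{short} yield $u(S_c0)=u(S_c1)$. By regularity, this cannot hold for all $u\in\F$. \hfill$\Box$

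\bigskip
\section{\bf Undecidability}

\noindent
We construct an IFS with a trunk, in which a shunt appears if $\mathsf M$ halts. The computation is encoded by the condition that one digit sequence is a shift of another; this source of undecidability is due to Endrullis, Shallit and Smith \cite{ESS}. We test the condition with two cones that have a common apex and incommensurable scaling ratios. Such cones were used for another purpose by Kamalutdinov and Tetenov \cite{KT}.

Let $A=\{0,1,\dots,\ell\}$, and let $g:A\times A\to A\cup\{\star\}$ be a partial map. For $m\ge2$, the {\it run of period $m$} is defined by $d_k=0$ for $k<0$, $d_0=1$, and
$$
e_k=d_{k-m}\quad(k\ge0),\qquad d_k=g(e_{k-1},e_k)\quad(k\ge1).
$$
The run ends when $g$ is undefined or takes the value $\star$.

\begin{lemma}\label{run}
From $\mathsf M$ one can compute $g$ with $g(0,0)=0$ such that every run ends, and some run ends with $\star$ if and only if $\mathsf M$ halts.
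\end{lemma}

\begin{pf}
By the standard simulation of Turing machines, there is a one-way cellular automaton with the following property. It has a rule $\phi$ on pairs of adjacent symbols and a quiescent blank, and started from a single seed it produces $\star$ exactly when $\mathsf M$ halts. Number its other symbols, including the blank and the seed, by $2,\dots,\ell$.

Put $g(0,0)=0$ and $g(0,1)=1$, let $g(1,0)$ be the seed, and leave $g(e,1)$ undefined for $e\ne0$. In all other cases let $g=\phi$, reading $0$ and $1$ as blanks.

Write a run in rows of length $m$, starting with row $0$. Each row begins with $1$. For $s\ge1$, row $s$ is nonzero exactly in the columns $\le s$, and its columns $1,\dots,m-1$ show the automaton at time $s-1$. If no $\star$ occurs, the run ends at the beginning of row $m+1$. The lemma follows.
\end{pf}

\noindent{\bf The planar maps.} Let $\varepsilon=1/100$ and $\Delta^0=\{z:|\im z|\le\varepsilon\min(\re z,1-\re z)\}$. Choose points with rational coordinates
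$$
P,\ p_0,\ p_1,\ p[e]\ (e\in A)\quad\text{and}\quad q_0,\ q_1,\ q_2,\ q_3 ,
$$
the first group with heights (imaginary parts) in $(0,\varepsilon/10)$, and the second with heights in $(-\varepsilon/10,0)$. The real parts are $3/8$ for $p_0,q_0$, $5/8$ for $p_1,q_1$, and $1/2$ for the others. Let $\mathcal H$ consist of their heights together with $0$ and $-\im P$. We require:

\smallskip
(H1) $\im p_0=\im p_1=\max\mathcal H$ and $\im q_0=\im q_1=\min\mathcal H$; no other heights coincide; and $\mathcal H\cap(-\mathcal H)=\{0,\pm\im P\}$.

(H2) If $y,y'\in\mathcal H$, $k\in\{2,3\}$ and $y-\im p[e]=y'-\im q_k$, then both sides are $0$.

\smallskip
\noindent These hold after avoiding finitely many linear relations. Let $N=2^L$ and $M=3^L$, with $L$ large. The constants in $O(\cdot)$ below are computable from the data chosen so far, so $L$ can be chosen effectively.

Besides the trunk maps $(j+z)/N$, we use the following {\it gadget maps}. The first four are
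$$
\begin{gathered}
S_X(z)=P+\frac{z-p_0}N,\qquad S_Y(z)=\bar P+\frac{\overline{z-q_0}}{7N},\\
S_{\mathsf x}(z)=p_0+\frac{z-p_0}N,\qquad S_{\mathsf y}(z)=q_0+\frac{z-q_0}M .
\end{gathered}
$$
A {\it transition} from $s$ to $s'$ with digit $\delta$ is the map $z\mapsto s+(z-s'+\delta/4)/N$. We include the transitions $q_1\to q_2$, $q_2\to q_2$ and $q_3\to q_3$ with digit $0$, and $q_2\to q_3$ with digit $\ii$. Next let $s=p[e']$, or let $s=p_1$ and $e'=0$. For each $e\in A$:

\smallskip
(a) if $g(e',e)=d\in A$, we include the transition $s\to p[e]$ with digit $d+\ii e$;

(b) if $g(e',e)=\star$, we include the {\it final map} $z\mapsto s+\big(\ii e/4+\ii(z-\frac12)/8\big)/N$, with digit $\ii e$.

\smallskip
Each gadget image of $\Delta^0$ lies within $O(1/N)$ of its base point $P,\bar P,p_0,q_0$ or $s$. Maps with the same base point have digits with different imaginary parts. Hence the gadget images lie in $\Delta^0$, are pairwise disjoint, and miss the trunk images. Let $K^0\subset\Delta^0$ be the attractor of the trunk and gadget maps, and let
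$$
Z=S_X(K^0)\cap\overline{S_Y(K^0)},
$$
where the bar denotes conjugation.

\begin{lemma}\label{cones}
If $\mathsf M$ does not halt, then $Z=\{P\}$. If $\mathsf M$ halts, then $I_{Xv}\cap\overline{I_{Yv'}}\ne\emptyset$ for some words $v,v'$ in the gadget letters.
\end{lemma}

\begin{pf}
Clearly $P\in Z$. Suppose that $Z$ has another point. After removing the letters $X\mathsf x^i$ and $Y\mathsf y^j$ from its two addresses, we obtain $\xi,\eta\in K^0$, with addresses not beginning with $\mathsf x$ and $\mathsf y$ respectively, such that
\begin{equation}\label{kappa}
\xi-p_0=\kappa(\eta-q_0),\qquad\kappa=N^i/(7M^j).
\end{equation}
By (H1), either the first letter of $\xi$ is based at $p_1$ and $\xi-p_0=\frac14+O(1/N)$, or $\im(\xi-p_0)$ is negative and bounded away from $0$. The same holds for $\eta-q_0$, with $q_1$ and the opposite sign. The two vectors have the same direction, so the first letters are based at $p_1$ and $q_1$. Put $\zeta=4(\xi-p_0)$ and $\omega=4(\eta-q_0)$.

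We argue by induction on $n\ge1$. Suppose that the first $n$ letters of each address form a path, that is, each is based at the target of the preceding one. Let $d_k+\ii e_k$ be the digits of $\xi$, with $d_0=1$ and $d_k=0$ for $k<0$. Let $m\le n$ be the position of the digit $\ii$ of $\eta$, and put $m=\infty$ if it has not occurred. Suppose also that $e_k=d_{k-m}$ for $k<n$. We have
$$
\zeta=1+\sum_{k=1}^nN^{-k}(d_k+\ii e_k)+N^{-n}\zeta_n,\qquad \omega=1+\ii N^{-m}+N^{-n}\omega_n .
$$
Here $\omega_n=4(\eta'-q)$ with $\eta'\in K^0$ and $q\in\{q_2,q_3\}$. Likewise $\zeta_n=4(\xi'-p[e_n])$ with $\xi'\in K^0$, unless the $n$-th letter of $\xi$ is final, in which case $|\zeta_n|\le\frac14$. In either case $|\im\zeta_n|+|\im\omega_n|<\frac12$. Expanding $\im\zeta\,\re\omega=\re\zeta\,\im\omega$ and multiplying by $N^n$, we get
$$
e_n-d_{n-m}+\im\zeta_n-\im\omega_n=O(1/N).
$$
Hence $e_n=d_{n-m}$, and $\im\zeta_n-\im\omega_n=O(1/N)$. Suppose that the $n$-th letter is not final. The heights of $\xi'$ and $\eta'$ are within $O(1/N)$ of the heights in $\mathcal H$ that belong to their first letters. By (H2) and (H1), these letters are based at $p[e_n]$ and $q$. So both paths continue.

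If the digit $\ii$ never occurs, then all digits vanish and $\zeta=\omega=1$. This gives $\kappa=1$, which is impossible. Otherwise the digits of $\xi$ follow the run of period $m$. This run ends, while the path continues until it reaches a final letter. So the run ends with $\star$, and $\mathsf M$ halts.

Conversely, suppose that the run of period $m$ ends with $\star$ at step $n$; necessarily $n\ge m$. Let $w$ and $w'$ be the corresponding paths of length $n$ from $p_1$ and $q_1$. Then $4(I_w-p_0)$ is the vertical segment of half-length $N^{-n}/4$ centred at
$$
\zeta^*=\sum_{k=0}^{n-1}N^{-k}d_k+\ii\sum_{k=1}^nN^{-k}e_k .
$$
For $\kappa_0=\re\zeta^*$ we have $\im\zeta^*=\kappa_0N^{-m}+O(N^{-n-1})$. Also
$$
4(I_{w'}-q_0)=1+\ii N^{-m}+4N^{-n}(I-q_3).
$$
So $4\kappa_0(I_{w'}-q_0)$ is a horizontal segment whose midpoint is an interior point of the vertical one. The crossing persists for $\kappa$ near $\kappa_0$, and the numbers $N^i/(7M^j)$ are dense in $(0,\infty)$. For suitable $i,j$, take $v=\mathsf x^iw$ and $v'=\mathsf y^jw'$.
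\end{pf}

\noindent{\bf The IFS in $\mathbb R^3$.} In $\mathbb C\times\mathbb R$, consider the convex body
$$
\Delta=\{(z,h):\ h\ge0,\ |\im z|+h\le\varepsilon\min(\re z,1-\re z)\},
$$
and let $J(z,h)=(\bar z,-h)$. Extend each planar map to $\mathbb R^3$ by multiplying $h$ by its ratio.

Put $j_0=N/2$. Erect vertical segments of height $\varepsilon/20$ at $j_0/N$, at $(j_0+1)/N$, and at $S_i(0)$ for every gadget letter $i$. In the plane $h=\varepsilon/20$, join their tops by two disjoint axis-parallel trees with rational vertices, lying over $\{\frac14\le\re z\le\frac34,\ |\im z|\le\frac\varepsilon{10}\}$. The first tree joins $j_0/N$ to the gadgets with $\im z>0$, and the second joins $(j_0+1)/N$ to those with $\im z<0$.

Divide all these segments into very short pieces of equal rational length. For each piece, add a similitude that maps $I$ onto it and whose orthogonal part is a signed permutation matrix. Finally, prolong one vertical segment upward by one such piece, and put on this piece two maps $S_c$ and $S_{c'}=S_c\circ J$. This completes the definition of $\Phi$.

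Since $\Delta$ is thin and the pieces are short, the following properties hold. Every $S_i(\Delta)$ lies in $\Delta$. Apart from the pair $c,c'$, two of these sets meet at most in a common end point of their segments; for a gadget letter $i$, the only such point is $S_i(0)$. The sets $S_c(\Delta)$ and $S_{c'}(\Delta)$ meet in their flat face.

It follows that $\Phi$ satisfies the OSC with $\Delta^\circ$, that $K$ is connected, and that $\Phi$ has a trunk with $k_X=j_0$ and $k_Y=j_0+1$. By induction on $|w|$, every point of $I_w$ is accessible if $w$ begins with a branch letter. The new cells meet the plane $h=0$ only at points of $K^0$, so $K\cap\{h=0\}=K^0$. By (H1), the only gadget cells that meet mirror images of gadget cells are those of $X$ and $Y$. Therefore
\begin{equation}\label{contact}
K\cap JK=K^0\cap\overline{K^0}=I\cup\bigcup_{t\in\Sigma_0^*}S_t(Z\cup\bar Z).
\end{equation}

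\medskip
\noindent{\bf Proof of Theorem \ref{th3}.} (i) If $\mathsf M$ halts, Lemma \ref{cones} gives $\alpha\in I_{Xv}$ and $\beta\in I_{Yv'}$ with $J\beta=\alpha$. Since $J$ commutes with the trunk maps, $S_{c't}(\beta)=S_{ct}(\alpha)$ for all $t\in\Sigma_0^*$. This is a shunt, and Proposition \ref{main} applies.

\smallskip
(ii) Suppose that $\mathsf M$ does not halt, so that $Z=\{P\}$. Let $\rho_j=N^{p-1}$ for $j\in\Sigma_0$ and $\rho_i=1$ for the branch letters, and let $\rho_w$ denote the products. Define
$$
\E(u)=\sum_w\rho_w\int_0^1|(u\circ S_w)'(x)|^p\,dx ,
$$
where $w$ runs over $\vartheta$ and the words that end with a branch letter. Let $\F$ be the set of $u\in C(K)$ for which all $u\circ S_w|_I$ are absolutely continuous and $\E(u)<\infty$. Then \eqref{ss} holds. Moreover $\F$ is an algebra, it is closed under truncation, and it contains $\pi$.

\smallskip
{\it The contact points carry no capacity.} Let $\chi=\min(1,N\pi/j_0)$, so that $\chi(0)=0$ and $\chi=1$ on $K_{\mathsf x}$. For $k\ge1$, the cell $K_{\mathsf x^k}$ is attached to the rest of $K$ only at $S_{\mathsf x^k}(0)$. Let $\chi_k=\chi\circ S_{\mathsf x^k}^{-1}$ on this cell, and $\chi_k=0$ elsewhere. These functions have their energy on different segments. So $g_n=(\chi_1+\cdots+\chi_n)/n$ satisfies
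$$
0\le g_n\le1,\qquad g_n(p_0)=1,\qquad g_n=0\ \text{off }K_{\mathsf x},\qquad\E(g_n)=n^{1-p}\E(\chi).
$$
In the same way we obtain $g_n'$ for $q_0$ and $K_{\mathsf y}$. Put
$$
\tilde\pi=\pi+\sum_{t\in\Sigma_0^*}N^{-|t|-1}\big(g_{n(t)}\circ S_{tX}^{-1}-g'_{n(t)}\circ S_{tY}^{-1}\big),
$$
where each term is extended by zero outside its cell. If $n(t)$ grows fast enough, then $\tilde\pi\in\F$. By \eqref{contact}, $\pi=\tilde\pi\circ J$ on $K\cap JK$.

\smallskip
{\it $\F$ is dense in $C(K)$.} For $t\in\Sigma_0^*$, call $K_{vct}\cup K_{vc't}$ a double block, with vertices $S_{vct}(0)$ and $S_{vct}(1)$. Call every other cell $K_w$ a single block, with vertices $S_w(0),S_w(1),S_w(p_0),S_w(q_0)$.

Two different blocks of the same level meet only in common vertices. To check this, consider the first letters at which their words differ. If these are not $c,c'$, a common point is an end point of both segments, because $0$ and $1$ have unique addresses. If they are $c,c'$, we use \eqref{contact}. A cell meets $I$ either in the interval of a trunk word or at most in an end point of its own segment. The points $S_t(P)$ and $S_t(\bar P)$ have the unique addresses $tX\mathsf x\mathsf x\cdots$ and $tY\mathsf y\mathsf y\cdots$. So again the common point is a vertex of both blocks.

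Now let $\psi\in C(K)$, and fix a level. On a single block, interpolate $\psi$ at the vertices by a copy of a linear combination of $1,\pi,g_1,g_1'$. On a double block, apply one affine function to the pair $(\pi,\tilde\pi)$. On each block, truncate to the range of the vertex values. The resulting function is continuous, belongs to $\F$ by \eqref{ss}, and tends to $\psi$ uniformly as the level increases.

\smallskip
{\it Irreducibility.} Each $S_i(0)$ is joined to $0$ through $I$ and finitely many segments of the first level. So $|u(S_i0)-u(0)|^p\le C\E(u)$, and by \eqref{ss},
$$
|u(S_{wi}0)-u(S_w0)|^p\le C\rho_w^{-1}\E(u).
$$
Let $\mu$ be the self-similar measure with equal probabilities. The mean of $\rho_w^{-1}$ over the words of length $n$ decays geometrically. Summing along addresses, we get
\begin{equation}\label{poin}
\|u-u(0)\|_{L^p(\mu)}\le C\,\E(u)^{1/p}.
\end{equation}
This implies Definition \ref{energy}(iii). Thus $(\E,\F)$ is a self-similar $p$-energy.

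\smallskip
{\it Closability for $p=2$.} Applying \eqref{poin} to $u\circ S_{w0^k}$ gives
\begin{equation}\label{trace}
\Big|u(S_w0)-\int u\circ S_{w0^k}\,d\mu\Big|\le CN^{-k/2}\E(u)^{1/2}.
\end{equation}
Let $(u_n)\subset\F$ be $\E$-Cauchy, and suppose that it converges in $L^2(\mu)$ to a continuous function $u$. Letting $n\to\infty$ and then $k\to\infty$ in \eqref{trace}, we see that $u_n(S_w0)\to u(S_w0)$ for every $w$. These points are dense in each segment, and the derivatives along the segments converge. Hence $u\in\F$ and $\E(u_n-u)\to0$.

The case $u=0$ shows that $\E$ is closable. The general case shows that $\F$ is the continuous domain of the closure. The closure is Markovian and strongly local, as $\E$ is on $\F$. It is regular since $\F$ is dense, and irreducible by \eqref{poin}. \hfill$\Box$

\bigskip
\section{\bf Remarks}

\noindent
The theorems exclude self-similarity in the sense of \eqref{ss} and Definition \ref{quasi}; they do not exclude diffusions on $K$ altogether. If each pair of twin cells of \eqref{ifs} is regarded as one piece, then $K$ becomes a finitely ramified graph-directed set. One can look for forms adapted to that decomposition, as is done in \cite{CQ3} for sets with overlaps. Theorem \ref{th2} shows that such a form cannot satisfy \eqref{qs} and also have a domain that is stable under restriction to cells.

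The IFS \eqref{ifs} is equicontractive and lives on a lattice, so its augmented tree has bounded degree and finitely many types of neighborhoods. These properties therefore do not suffice for a self-similar Laplacian. The weights in \eqref{ss} depend only on the position of a cell in the symbolic tree, whereas a shunt is created by a horizontal edge. This suggests that a general construction on augmented trees must allow the conductances to depend on the horizontal neighbors.

Our obstruction uses cut points, and Theorem \ref{th3} uses the third dimension. We have not settled whether a set without local cut points can fail to carry a self-similar Laplacian for all refinements and weights, or whether the problem is undecidable in the plane.

\begin{thebibliography}{HMT}

\bibitem[BB]{BB} {\sc M.T. Barlow and R.F. Bass}, {\em The construction of Brownian motion on the Sierpinski carpet}, Ann. Inst. H. Poincar\'e {\bf 25} (1989), 225--257.

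\bibitem[CQ1]{CQ1} {\sc S. Cao and H. Qiu}, {\em Dirichlet forms on unconstrained Sierpinski carpets}, arXiv:2104.01529.

\bibitem[CQ2]{CQ2} {\sc S. Cao and H. Qiu}, {\em A Sierpinski carpet like fractal without standard self-similar energy}, arXiv:2109.12760.

\bibitem[CQ3]{CQ3} {\sc S. Cao and H. Qiu}, {\em Dirichlet forms on self-similar sets with overlaps}, arXiv:1806.09098.

\bibitem[ESS]{ESS} {\sc J. Endrullis, J. Shallit and T. Smith}, {\em Undecidability and finite automata}, arXiv:1702.01394.

\bibitem[FOT]{FOT} {\sc M. Fukushima, Y. Oshima and M. Takeda}, {\em Dirichlet forms and symmetric Markov processes}, 2nd ed., de Gruyter, 2011.

\bibitem[GL]{GL} {\sc Q. Gu and K.S. Lau}, {\em Dirichlet forms and critical exponents on fractals}, arXiv:1703.07061.

\bibitem[HMT]{HMT} {\sc B.M. Hambly, V. Metz and A. Teplyaev}, {\em Self-similar energies on post-critically finite self-similar fractals}, J. London Math. Soc. {\bf 74} (2006), 93--112.

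\bibitem[Ka]{Ka} {\sc V. Kaimanovich}, {\em Random walks on Sierpi\'nski graphs: hyperbolicity and stochastic homogenization}, Fractals in Graz 2001, Birkh\"auser, 2003, 145--183.

\bibitem[KT]{KT} {\sc K. Kamalutdinov and A. Tetenov}, {\em Even unique intersection point can break OSC: an example}, Nonlinearity {\bf 33} (2020).

\bibitem[Ki1]{Ki1} {\sc J. Kigami}, {\em Analysis on fractals}, Cambridge U. Press, 2001.

\bibitem[Ki2]{Ki2} {\sc J. Kigami}, {\em Resistance forms, quasisymmetric maps and heat kernel estimates}, Mem. Amer. Math. Soc. {\bf 216} (2012).

\bibitem[KLW]{KLW} {\sc S.L. Kong, K.S. Lau and T.K. Wong}, {\em Random walks and induced Dirichlet forms on self-similar sets}, arXiv:1604.05440.

\bibitem[KZ]{KZ} {\sc S. Kusuoka and X.Y. Zhou}, {\em Dirichlet forms on fractals: Poincar\'e constant and resistance}, Probab. Theory Related Fields {\bf 93} (1992), 169--196.

\bibitem[LW]{LW} {\sc K.S. Lau and X.Y. Wang}, {\em On hyperbolic graphs induced by iterated function systems}, arXiv:1610.03609.

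\bibitem[Li]{Li} {\sc T. Lindstr{\o}m}, {\em Brownian motion on nested fractals}, Mem. Amer. Math. Soc. {\bf 83} (1990).

\bibitem[P1]{P1} {\sc R. Peirone}, {\em Existence of self-similar energies on finitely ramified fractals}, J. Anal. Math. {\bf 123} (2014).

\bibitem[P2]{P2} {\sc R. Peirone}, {\em A p.c.f. self-similar set with no self-similar energy}, arXiv:1701.07885.

\bibitem[Sa]{Sa} {\sc C. Sabot}, {\em Existence and uniqueness of diffusions on finitely ramified self-similar fractals}, Ann. Sci. \'Ecole Norm. Sup. {\bf 30} (1997), 605--673.

\end{thebibliography}
\end{document}
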